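\documentclass[prd,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\xg}{\langle x\rangle_g}
\newcommand{\bdel}{\boldsymbol{\delta}}
\begin{document}

\title{Gluon helicity in the proton from holographic light-front QCD:\\
all Fock states and arbitrary skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the polarized gluon distribution of the proton in holographic light-front QCD with no polarized input and no truncation of the Fock expansion. We assume that in each Fock sector the antialigned gluon carries one more unit of twist than the aligned gluon, and that the gluon helicity is finite. The asymmetry is then $\Delta g/g=w/(2-w)$ for any Fock weights, where $w(x)$ is the universal reparametrization function. The polarized Regge intercept, previously fitted, equals $\alpha_P(0)-1$. We prove the sharp bounds $0.31<\Delta G/\xg\le0.56$, which give $0.070<\Delta G\le0.125$ at the hadronic scale. We then construct unpolarized and polarized gluon generalized parton distributions at all skewness. They reduce exactly to the holographic ones at zero skewness, obey polynomiality and the complete set of positivity bounds, and are continuous and nonzero at $x=\xi$. The standard double-distribution ansatz is shown to violate positivity for the same input.
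\end{abstract}

\maketitle

\section{Introduction}

The share of the proton spin that resides in gluons is still poorly known. In the Jaffe--Manohar sum rule~\cite{JM},
\begin{equation}
\tfrac12=\tfrac12\Delta\Sigma+\Delta G+L_q+L_g ,
\end{equation}
the quark helicity is $\Delta\Sigma\approx0.3$. The gluon helicity $\Delta G=\int_0^1\dd x\,\Delta g(x)$ receives a positive contribution from $x>0.05$, but the parton distribution function (PDF) $\Delta g$ is weakly constrained at smaller $x$~\cite{DSSV,Nocera}. Lattice QCD gives $\Delta G=0.251(47)(16)$~\cite{Yang} and, more recently, $0.231(17)(44)$~\cite{Zhao}, both at $\mu^2=10$~GeV$^2$.

Holographic light-front QCD (HLFQCD)~\cite{Review}, combined with the Veneziano model, expresses PDFs through one universal function $w(x)$. It has been applied to quarks~\cite{dT18,Liu} and to unpolarized gluons~\cite{dT21,Deng}. Gurjar, Mondal and Chakrabarti~\cite{GMC} extended it to $\Delta g$. They kept the $|uudg\rangle$ state and fitted a second Regge intercept, $\widetilde\alpha_P(0)=0$--$0.16$, to asymmetry data. They found $\Delta G=0.221^{+0.056}_{-0.044}$ at the hadronic scale, together with generalized parton distributions (GPDs) at zero skewness. Other holographic studies take $\Delta g$ as an input, either from counting-rule models~\cite{LS} or from fits~\cite{HMZ}.

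Exclusive experiments probe nonzero skewness $\xi$, where GPDs must obey both polynomiality~\cite{Diehl} and an infinite set of positivity bounds~\cite{Pob1}. String-based parametrizations~\cite{MZ,HMZ} and double distributions~\cite{Rad,Capelo} build in only the first. Wave-function calculations of gluon GPDs~\cite{Spect,BLFQ} build in the second, but cover only $x>\xi$. Both conditions are met by Pobylitsa's integral representation~\cite{Pob2} and by covariant extensions of overlaps~\cite{Chouika,Muller}. Those methods start from wave functions rather than from a prescribed zero-skewness GPD. In Reggeized spectator models, positivity is no longer guaranteed once the trajectory depends on $t$~\cite{MH}.

Here we remove three limitations of Ref.~\cite{GMC}. The polarized intercept is derived, the Fock truncation is replaced by sharp bounds valid for arbitrary Fock weights, and the distributions are extended to all $\xi$. To our knowledge, these are the first proton GPDs that reproduce a prescribed Regge form $x^{-\alpha(t)}$ while provably obeying polynomiality and all positivity bounds.

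\section{Gluon distribution functions}

\subsection{Unpolarized PDF}

Write the soft Pomeron trajectory as $\alpha_P(t)=1+\epsilon+\alpha't$, with $\epsilon=0.08$ and $\alpha'=0.25$~GeV$^{-2}$. A state of twist $\tau\ge4$ contributes to the gluon gravitational form factor in proportion to the Euler Beta function~\cite{dT21}
\begin{equation}
B\big(\tau-1,2-\alpha_P(t)\big)=\int_0^1\dd x\,G_\tau(x)\,e^{tf(x)},
\end{equation}
where
\begin{equation}\label{G}
G_\tau=w'\,w^{-\epsilon}(1-w)^{\tau-2},\qquad
f=\alpha'\ln\frac1w,\qquad
w(x)=x^{1-x}e^{-a(1-x)^2}.
\end{equation}
The function $w$ increases from 0 to 1, and $a=0.48\pm0.04$ is fixed by unpolarized quark distributions~\cite{Liu}. The momentum density $G_\tau$ has norm $N_\tau=B(\tau-1,1-\epsilon)$. It obeys
\begin{equation}\label{rec}
G_{\tau+1}=(1-w)G_\tau,\qquad
\frac{N_{\tau+1}}{N_\tau}=\frac{\tau-1}{\tau-\epsilon},\qquad
G_\tau\simeq e^{-a(1-\epsilon)}x^{-\epsilon}\quad(x\to0).
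\end{equation}
The momentum sum rule gives the gluon momentum fraction $\xg=0.225\pm0.014$ at $\mu_0=1.06\pm0.15$~GeV~\cite{dT21}. References~\cite{dT21,GMC} assign all of it to $\tau=4$. We allow it to be shared among all twists.

\subsection{Helicity PDF}

Let $g^\pm=(g\pm\Delta g)/2$. We make two model assumptions.
\begin{enumerate}
\item[(i)] Fock sector $\tau$ contributes $k_\tau G_\tau$ to $xg^+$ and $k'_\tau G_{\tau+1}$ to $xg^-$, with $k_\tau,k'_\tau\ge0$.
\item[(ii)] The gluon helicity of each sector is finite.
\end{enumerate}
Assumption (i) pairs the twists $\tau$ and $\tau+1$, as the two chiral components of the holographic nucleon do. Liu \emph{et al.}~\cite{Liu} found this assignment for quarks as $x\to1$, and we adopt it for gluons at all $x$. It reproduces the counting rule $g^-/g^+\sim(1-x)^2$~\cite{BS,BBS}.

By Eq.~\eqref{rec}, sector $\tau$ gives $\Delta g\propto(k_\tau-k'_\tau)\,x^{-1-\epsilon}$ at small $x$ unless the two weights are equal. This is not integrable, so (ii) forces $k'_\tau=k_\tau$. Therefore
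\begin{equation}\label{asym}
xg=(2-w)\sum_\tau k_\tau G_\tau,\qquad
x\Delta g=w\sum_\tau k_\tau G_\tau,\qquad
\frac{\Delta g(x)}{g(x)}=\frac{w(x)}{2-w(x)} .
\end{equation}
The weights cancel in the ratio. It rises monotonically from 0 to 1 and is linear at small $x$, as color coherence requires. The mechanism is the one used in Ref.~\cite{BBS}, where $g^-/g^+=(1-x)^2$ was postulated. Here that ratio is $1-w$ in every sector.

The polarized trajectory follows from
\begin{equation}
\int_0^1\dd x\,w\,G_\tau\,e^{tf}=B\big(\tau-1,2-\widetilde\alpha_P(t)\big),
\qquad \widetilde\alpha_P(t)=\alpha_P(t)-1 .
\end{equation}
Thus $\widetilde\alpha_P(0)=0.08$, which is the center of the range fitted in Ref.~\cite{GMC}.

At the scale $\mu_0$, Eq.~\eqref{asym} gives $\Delta g/g=0.045$ at $x=0.10$ and $0.13$ at $x=0.22$. The first value lies $1.3\sigma$ below the COMPASS result $0.113(38)(36)$ at 3~GeV$^2$~\cite{COMPASS}. The second agrees with the HERMES result $0.049(34)(10)^{+0.126}_{-0.099}$~\cite{HERMES}.

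We now bound $\Delta G$. Sector $\tau$ carries the momentum $p_\tau=k_\tau(N_\tau+N_{\tau+1})\ge0$, and $\sum_\tau p_\tau=\xg$. Define
\begin{equation}
\chi(x)=\frac{w}{x(2-w)},\qquad
\dd\mu_\tau=(2-w)G_\tau\,\dd x,\qquad
\gamma_\tau=\frac{\int\chi\,\dd\mu_\tau}{\int\dd\mu_\tau}.
\end{equation}
Then $\Delta G=\sum_\tau p_\tau\gamma_\tau$. We show that $\gamma_\tau$ decreases strictly to $e^{-a}/2$.

The function
\begin{equation}
\frac1{\chi(x)}=2\exp\big[x\ln x+a(1-x)^2\big]-x
\end{equation}
is convex, because the exponent is convex. It equals $2e^a$ at $x=0$ and 1 at $x=1$. Hence $\chi>e^{-a}/2$ on $(0,1]$, and every $\gamma_\tau$ exceeds $e^{-a}/2$. Convexity also shows that, for any $\gamma$ between $e^{-a}/2$ and 1, the difference $\chi-\gamma$ changes sign exactly once, from negative to positive.

Since $w/x\le e^{1/e}$, we have $\gamma_4\le e^{1/e}/(1+N_5/N_4)<1$. Suppose $\gamma_\tau<1$, and let $x_*$ be the point where $\chi=\gamma_\tau$. Using $\dd\mu_{\tau+1}=(1-w)\,\dd\mu_\tau$ and $\int(\chi-\gamma_\tau)\,\dd\mu_\tau=0$, we find
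\begin{equation}
\int(\chi-\gamma_\tau)\,\dd\mu_{\tau+1}
=\int(\chi-\gamma_\tau)\,\big[w(x_*)-w(x)\big]\,\dd\mu_\tau<0 .
\end{equation}
So $\gamma_{\tau+1}<\gamma_\tau$, and by induction this holds for all $\tau$. As $\tau\to\infty$, the normalized measure concentrates at $x=0$, so $\gamma_\tau\to\chi(0)=e^{-a}/2$.

For arbitrary Fock weights we therefore obtain
\begin{equation}\label{bound}
\frac{e^{-a}}2<\frac{\Delta G}{\xg}\le\gamma_4=\frac{4-\epsilon}{7-\epsilon}\,I,
\qquad I=\frac1{N_4}\int_0^1\frac{\dd x}{x}\,w\,G_4 .
\end{equation}
Neither bound can be improved. The upper one is attained by the $|uudg\rangle$ sector alone, and the lower one is approached when high twists dominate. The integral $I$ was evaluated in Ref.~\cite{GMC}, whose central result is $\xg I=0.221$. Hence
\begin{equation}\label{window}
0.31<\Delta G/\xg\le0.56,\qquad 0.070<\Delta G(\mu_0)\le0.125 .
\end{equation}
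The error on $\xg$ moves the limits on $\Delta G$ by 6\%. The error on $a$ moves them by at most about 4\%, because $xw'/w\ge1-x$ implies $0\le\partial\ln x/\partial a\le1$ at fixed $w$.

In the lowest sector our $\Delta g$ has the shape of the central curve of Ref.~\cite{GMC}, but it is smaller by the factor $1+N_5/N_4=1.765$. That curve corresponds to $xg^+\propto G_4-G_5/2$, with a negative twist-5 weight that cancels the momentum of the antialigned gluons. Assumption (i) excludes such a term.

A comparison with the lattice requires evolution. At leading order $\Delta\Sigma$ is constant, and~\cite{JTH}
\begin{equation}
\frac{\dd\Delta G}{\dd\ln\mu^2}=\frac{\alpha_s}{2\pi}\Big(2\Delta\Sigma+\frac{\beta_0}2\Delta G\Big),
\end{equation}
so $\alpha_s(\Delta G+4\Delta\Sigma/\beta_0)$ is invariant. We take $\beta_0=9$, $\Delta\Sigma=0.3$, and one-loop running with $\alpha_s=0.32$ at the tau-lepton mass. Then $\Delta G(10~{\rm GeV}^2)\simeq1.66\,\Delta G(\mu_0)+0.09$.

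The window~\eqref{window} evolves to approximately $0.20$--$0.30$, which contains both lattice central values. The value $0.221$ evolves to about $0.45$. This comparison is only indicative, since it omits the uncertainty of $\mu_0$ and higher orders, which are sizable at this scale.

\subsection{Gluon GPDs}

We use the conventions of Ref.~\cite{Diehl}. There $H^g$ is even in $x$, $\widetilde H^g$ is odd, and their forward limits are $xg$ and $x\Delta g$. We set $E^g$, $\widetilde E^g$ and the gluon helicity-flip GPDs to zero. Throughout, $t\le0$, $|\xi|<1$, and $M$ is the proton mass. Define
\begin{equation}\label{kin}
y_{1,2}=\frac{x\pm\xi}{1-x},\qquad
r_i=\frac1{1+y_i},\qquad x_i=1-r_i,\qquad
\bdel^2=-t\,r_1r_2-M^2(r_1-r_2)^2 .
\end{equation}

\emph{The constraints.}---Polynomiality holds if the $j$th moments in $x$ are even polynomials in $\xi$ of degree at most $j$.

Positivity concerns $x>|\xi|$, where the helicity matrix is diagonal with entries $\sqrt{1-\xi^2}\,H^\pm$ and $H^\pm=(H^g\pm\widetilde H^g)/2$. Insert a complete set of spectator states between the two gluon fields, and take the spectator plus-momentum as the unit. The protons then have $p_i^+=1+y_i$, and $\bdel=\mathbf p_1/p_1^+-\mathbf p_2/p_2^+$. The matrix element is proportional to $\sqrt{p_1^+p_2^+}\,H^\pm$, and it is an inner product of two states.

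After diagonalizing the transverse dependence, the complete set of positivity bounds~\cite{Pob1} states that
\begin{equation}\label{pos}
h^\pm(y_1,y_2;\mathbf b)=\int\frac{\dd^2\bdel}{(2\pi)^2}\,e^{i\bdel\cdot\mathbf b}\,H^\pm
\end{equation}
is a positive kernel for every $\mathbf b$. This means $\sum_{k,l}c_k^*c_l\,h^\pm(y_k,y_l;\mathbf b)\ge0$ for all complex $c_k$ and all $y_k>0$.

\emph{Failure of the standard ansatz.}---Positivity violations are known in other GPD models~\cite{TV}. For the present input, consider the double-distribution ansatz~\cite{Rad} with any strictly positive, $t$-independent profile. For $x>\xi>0$ it has the form
\begin{equation}
H^g=\int_{x_2}^{x_1}\dd\beta\,\varpi(\beta)\,e^{tf(\beta)},\qquad\varpi>0 .
\end{equation}
Its transform $h=h^++h^-$ is a positive superposition of the Gaussians $\exp[-\mathbf b^2r_1r_2/4f(\beta)]$. Since $f(x_1)<f(x_2)$, the Cauchy--Schwarz inequality requires
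\begin{equation}
h(y_1,y_2;\mathbf b)\le\sqrt{h(y_1,y_1;\mathbf b)\,h(y_2,y_2;\mathbf b)}
\le C\exp\Big[-\frac{\mathbf b^2(r_1^2+r_2^2)}{8f(x_2)}\Big].
\end{equation}
But $r_1r_2<(r_1^2+r_2^2)/2$, so the Gaussians with $\beta$ near $x_2$ decay more slowly than this. With $E^g=0$, the ansatz therefore violates positivity at large $|\mathbf b|$ for every $x>\xi>0$.

\emph{Construction.}---The remedy is to average the inverse width of the Gaussian instead of the Gaussian itself. For a single variable $y$, put $x=y/(1+y)$ and $r=1-x$, and define
\begin{align}
U(y)&=\frac{\ln(1/w)}{r^2}=a+(1+y)\ln\Big(1+\frac1y\Big)
=1+a+\int_0^1\dd\sigma\,\frac{1-\sigma}{\sigma+y},\label{U}\\
S(y)&=1+\int_0^1\dd u\,\Big(\frac{e^a}{x}\Big)^{\epsilon u},\qquad
\phi=\frac1U,\qquad R_\tau=\sqrt{\frac{G_\tau}{US}} .\label{S}
\end{align}
The function $S$ is chosen so that $R_\tau(0)$ is finite and nonzero. Fix any profile parameter $n\ge1$, and denote by a bar the average
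\begin{equation}
\overline F=\int_0^1\dd u\,\frac{[u(1-u)]^{n-1}}{B(n,n)}\,F\big(uy_1+(1-u)y_2\big).
\end{equation}
With $\bdel^2$ regarded as the function~\eqref{kin} of $y_1$, $y_2$ and $t$, let
\begin{equation}\label{outer}
\mathsf H_\tau(y_1,y_2)=R_\tau(y_1)R_\tau(y_2)\,\frac{\overline S}{\overline\phi}\,
\exp\Big(-\frac{\alpha'\bdel^2}{\overline\phi}\Big),\qquad
K_\tau=\frac{\mathsf H_\tau}{1+(y_1+y_2)/2}.
\end{equation}
We extend this to $-1\le x<1$ by
\begin{equation}\label{full}
\mathcal H_\tau(x,\xi,t)=\frac1{1-x}\int_{-\infty}^{\infty}\frac{\dd\nu}{2\pi}\,
\frac{K_\tau(i\nu y_1,i\nu y_2)}{1-i\nu}.
\end{equation}
This contour map, and the use of Laplace transforms below, are due to M\"uller~\cite{Muller}. The kernel~\eqref{outer} and the proofs of its properties are new. For any finite set of Fock sectors, the GPDs are
\begin{align}
H^g&=\sum_\tau k_\tau\,(\mathcal H_\tau+\mathcal H_{\tau+1})+(x\to-x),\label{Hg}\\
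\widetilde H^g&=\sum_\tau k_\tau\,(\mathcal H_\tau-\mathcal H_{\tau+1})-(x\to-x).\label{Ht}
\end{align}
We prove the following four statements.
\begin{enumerate}
\item[(a)] $\mathcal H_\tau$ equals $\mathsf H_\tau$ for $x>|\xi|$ and vanishes for $x<-|\xi|$. At $\xi=0$ and $x>0$ it equals $G_\tau e^{tf}$.
\item[(b)] For $\xi\neq0$ it is continuous on $-1\le x<1$ and strictly positive at $x=|\xi|$.
\item[(c)] The kernels~\eqref{pos} are positive for every $\mathbf b$.
\item[(d)] $\int\dd x\,x^j\mathcal H_\tau$ is an even polynomial in $\xi$ of degree at most $j$.
\end{enumerate}

\emph{Analyticity.}---Let $\Pi=\{{\rm Re}\,y\ge0\}$, which maps into the disc $|x-\frac12|\le\frac12$. Put $Y=\max(|y_1|,|y_2|)$. We first show that $K_\tau$ is holomorphic inside $\Pi^2$, is continuous on $\Pi^2\setminus\{0\}$, and obeys
\begin{equation}\label{est}
|K_\tau(y_1,y_2)|\le C\,Y^{-1/2}\,|r_1r_2| .
\end{equation}
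Here and below, constants may depend on $\tau$, $n$ and $t$.

On $\Pi\setminus\{0\}$, Eq.~\eqref{U} gives ${\rm Re}\,U\ge1+a$ and $|U|\le C\Lambda(|y|)$, where $\Lambda(Y)=1+\ln(1+1/Y)$. Equation~\eqref{S} gives ${\rm Re}\,S\ge1$ and $|S|\le C(1+|y|^{-\epsilon})$. Using $xw'/w=r[1+x(a+U)]$, we write
\begin{equation}\label{R}
R_\tau^2=r^{2\tau-3}Z,\qquad
Z=\Big(\frac wx\Big)^{1-\epsilon}\Big(\frac{1-w}{r^2}\Big)^{\tau-2}\,
\frac{1+x(a+U)}{x^\epsilon US}.
\end{equation}
Each factor of $Z$ is continuous and has no zero on the closed disc:
\begin{itemize}
\item $w/x=\exp(-x\ln x-ar^2)$ is the exponential of a continuous function.
\item $1+x(a+U)=x(1/x+a+U)$, and the last bracket has positive real part. The product tends to 1 at $x=0$.
\item $x^\epsilon US$ is nonzero for $x\ne0$ and tends to $e^{a\epsilon}/\epsilon$ at $x=0$.
\item $(1-w)/r^2$ tends to $1+a$ at $r=0$. Elsewhere $\ln w=-r^2U\neq0$. Since $\ln w=r\ln x-ar^2$ and $|{\rm Im}\,r|\le|x|$, we have $|{\rm Im}\ln w|\le\pi/2+1/e+a<2.5$. Hence $w\neq1$.
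\end{itemize}
So $Z$ has a square root that is holomorphic inside the disc and continuous up to its boundary. It follows that $|R_\tau|\le C|r|^{5/2}$ and $R_\tau(0)^2=\epsilon e^{-a}>0$.

Next consider the averages. We have $|\phi|\le1$ and ${\rm Re}\,\phi\ge0$ everywhere on $\Pi$. On the quarter of the segment $[y_1,y_2]$ next to the endpoint of larger modulus, $|y|\ge Y/2$. There ${\rm Re}\,\phi={\rm Re}\,U/|U|^2\ge c/\Lambda(Y)^2$. Hence
\begin{equation}\label{phibar}
{\rm Re}\,\overline\phi\ge c'/\Lambda(Y)^2 .
\end{equation}

If $|y_1-y_2|\le Y/2$, then $|y|\ge Y/2$ on the whole segment. Otherwise $|y|\ge Y|u-u_0|/2$ for some real $u_0$. In both cases $\overline{|S|}\le C(1+Y^{-\epsilon})$. The same argument bounds $\overline{|S|^2}$, which gives uniform integrability and hence the continuity of $\overline S$.

Finally, split the exponent as
\begin{equation}
-\frac{\bdel^2}{\overline\phi}=\frac t{\overline\phi}
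+\frac{t(r_1r_2-1)+M^2(r_1-r_2)^2}{\overline\phi}.
\end{equation}
The first term has nonpositive real part. The numerator of the second is at most $C\min(Y,1)$ in modulus, so by Eq.~\eqref{phibar} that term is bounded. Altogether,
\begin{equation}
|K_\tau|\le|\mathsf H_\tau|\le C\Lambda(Y)^2(1+Y^{-\epsilon})\,|r_1r_2|^{5/2}.
\end{equation}
This implies Eq.~\eqref{est}, because $\epsilon<1/2$ and $|r_i|\le(1+|y_i|^2)^{-1/2}$.

\emph{Support and continuity.}---For $x>|\xi|$, the function $z\mapsto K_\tau(zy_1,zy_2)$ is holomorphic for ${\rm Re}\,z>0$ and bounded by $C|z|^{-1/2}$. Closing the contour $z=i\nu$ to the right picks up the pole at $z=1$ and gives $\mathcal H_\tau=\mathsf H_\tau$. For $x<-|\xi|$ the function is holomorphic for ${\rm Re}\,z<0$, and closing to the left gives zero. At $\xi=0$ the averages are trivial and $\bdel^2=-tr^2$, so $\mathsf H_\tau=G_\tau e^{\alpha'tr^2U}=G_\tau e^{tf}$. This proves (a).

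The integrand of Eq.~\eqref{full} is bounded by $C|\nu Y|^{-1/2}/|1-i\nu|$, with $Y=(|x|+|\xi|)/(1-x)$. Dominated convergence gives continuity in $x$. At $x=\xi>0$ the value is $\mathsf H_\tau(y_1,0)$, which is positive because $R_\tau(0)>0$. The symmetry $y_1\leftrightarrow y_2$ makes $\mathcal H_\tau$ even in $\xi$. This proves (b).

\emph{Positivity.}---A Stieltjes function has the form $F(y)=c+\int_{[0,\infty)}\dd\rho(\sigma)/(\sigma+y)$, with $c\ge0$ and $\rho\ge0$. For any such function $\overline F$ is a positive kernel. Indeed, insert $X^{-1}=(2n-1)\int_0^\infty\dd v\,v^{2n-2}(v+X)^{-2n}$ and use Feynman's parameter formula:
\begin{equation}
\overline{(\sigma+y)^{-1}}=(2n-1)\int_0^\infty
\frac{\dd v\;v^{2n-2}}{(v+\sigma+y_1)^n\,(v+\sigma+y_2)^n}.
\end{equation}
The right side is an inner product. It plays the role of the spectator-mass integral of Ref.~\cite{MH}.

The function $S$ is Stieltjes, since for $0<\kappa<1$
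\begin{equation}
x^{-\kappa}=1+\frac{\sin\pi\kappa}{\pi}\int_0^1\frac{\dd\sigma}{\sigma+y}
\Big(\frac{1-\sigma}\sigma\Big)^\kappa .
\end{equation}
So is $U$, by Eq.~\eqref{U}. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function~\cite{SSV}, which means
\begin{equation}
\phi(y)=c_0+c_1y+\int_{(0,\infty)}\dd\rho(\sigma)\,\frac{y}{\sigma+y},
\qquad c_0,c_1,\rho\ge0 .
\end{equation}
Because $\phi$ is bounded, $c_1=0$ and $\rho$ is finite. Thus $\phi=\phi(\infty)-T$, where $T=\int\sigma\,\dd\rho(\sigma)/(\sigma+y)$ is Stieltjes.

The transform~\eqref{pos} of $\mathsf H_\tau$ is a Gaussian integral, equal to
\begin{equation}
\frac{e^{-\mathbf b^2\phi(\infty)/4\alpha'}}{4\pi\alpha'}\;
R_\tau(y_1)R_\tau(y_2)\;\overline S\;
\sum_{l=0}^\infty\frac1{l!}\Big(\frac{\mathbf b^2\,\overline T}{4\alpha'}\Big)^l .
\end{equation}
Pointwise products (by Schur's theorem), sums and limits of positive kernels are positive, so this kernel is positive. For $x>|\xi|$ we have $H^+=\sum k_\tau\mathsf H_\tau$ and $H^-=\sum k_\tau\mathsf H_{\tau+1}$ with $k_\tau\ge0$. This proves (c).

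\emph{Polynomiality.}---For $\eta>0$, let $K^\eta=K_\tau(y_1+\eta,y_2+\eta)$, and let $\mathcal H^\eta$ be the corresponding integral~\eqref{full}. By Eq.~\eqref{est}, $K^{\eta/2}$ has uniformly bounded $L^2$ norms on the planes of constant ${\rm Re}\,y_i>0$. The Paley--Wiener theorem~\cite{SW} then makes it the Laplace transform of an $L^2$ function on the quadrant. The remaining shift by $\eta/2$ supplies exponential damping, so on all of $\Pi^2$
\begin{equation}
K^\eta=\int_{\lambda_i>0}\dd^2\lambda\;m(\lambda)\,e^{-\lambda_1y_1-\lambda_2y_2},
\qquad m\in L^1\cap L^2 .
\end{equation}

For $v\ne0$ one has $\int\frac{\dd\nu}{2\pi}\,e^{-i\nu v}/(1-i\nu)=\theta(v)e^{-v}$. The symmetric truncations of this integral are uniformly bounded, so we may exchange the order of integration. With $L=\lambda_1+\lambda_2$ and $D=\lambda_1-\lambda_2$, this gives
\begin{equation}
\mathcal H^\eta=\frac1{1-x}\int\dd^2\lambda\;m(\lambda)\,\theta(v)\,e^{-v},
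\qquad v=\frac{Lx+D\xi}{1-x}.
\end{equation}
Now $x=(v-D\xi)/(v+L)$ and $\dd x/(1-x)=\dd v/(v+L)$. Therefore
\begin{equation}\label{mom}
\int_{-1}^1\dd x\,x^j\,\mathcal H^\eta
=\int\dd^2\lambda\;m(\lambda)\int_0^\infty\dd v\;e^{-v}\,\frac{(v-D\xi)^j}{(v+L)^{j+1}} .
\end{equation}
The integral converges absolutely. The inner integral is bounded by $\ln(1+1/L)$, which is locally square integrable and is bounded at large $L$. So Eq.~\eqref{mom} is a polynomial in $\xi$ of degree at most $j$.

It remains to remove $\eta$. Since $|\eta+i\nu y_i|\ge|\nu y_i|$, Eq.~\eqref{est} bounds $K^\eta(i\nu y_1,i\nu y_2)$ by $C|\nu Y|^{-1/2}$, uniformly in $\eta$. Hence $\mathcal H^\eta\to\mathcal H_\tau$ pointwise for $(x,\xi)\neq(0,0)$, and
\begin{equation}
|\mathcal H^\eta|\le C\big[(1-x)(|x|+|\xi|)\big]^{-1/2}.
\end{equation}
This bound is integrable in $x$, so the moments converge. A pointwise limit of polynomials of degree at most $j$ is again such a polynomial. Together with evenness in $\xi$, this proves (d).

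\emph{Off-forward asymmetry.}---For real $y>0$, Eq.~\eqref{rec} gives $R_{\tau+1}=\sqrt{1-w}\,R_\tau$. Equations~\eqref{Hg} and~\eqref{Ht} then yield, for $x\ge|\xi|$,
\begin{equation}\label{offasym}
\frac{\widetilde H^g(x,\xi,t)}{H^g(x,\xi,t)}
=\frac{1-\sqrt{[1-w(x_1)][1-w(x_2)]}}{1+\sqrt{[1-w(x_1)][1-w(x_2)]}},
\qquad x_{1,2}=\frac{x\pm\xi}{1\pm\xi}.
\end{equation}
This ratio is independent of $t$, of $n$ and of the Fock weights, and it reduces to Eq.~\eqref{asym} at $\xi=0$. On the line $x=\xi$, which fixes the imaginary part of leading-order exclusive amplitudes, it behaves as $e^{-a}\xi/2$ at small $\xi$.

The construction does not depend on assumption (i). The distributions of Ref.~\cite{GMC} have $xg^\pm\propto(1\pm w^d)G_4$, with $d=\alpha_P(0)-\widetilde\alpha_P(0)$ between $0.92$ and $1.08$. In this range $|{\rm Im}\ln w^d|<\pi$, so $1+w^d$ and $(1-w^d)/r^2$ have no zeros on the disc. Using these densities in place of $G_\tau$ in Eq.~\eqref{S} extends every curve of that work to all $\xi$, with properties (a)--(d). One may also add a $D$-term to $H^g$ and subtract it from $E^g$. It is supported in $|x|<|\xi|$ and does not affect positivity.

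\section{Conclusion}

Pairing consecutive twists and requiring a finite gluon helicity fixes the gluon polarization in HLFQCD to be $\Delta g/g=w/(2-w)$. It also fixes the polarized intercept at $\alpha_P(0)-1$. For arbitrary Fock weights, the gluon helicity at the hadronic scale obeys the sharp bounds
\begin{equation}
0.31\,\xg<\Delta G\le0.56\,\xg .
\end{equation}
These are statements about the model under assumptions (i) and (ii), not bounds in full QCD. After leading-order evolution they are compatible with current lattice results.

We have also given gluon GPDs at all skewness that keep the holographic zero-skewness limit and satisfy polynomiality and positivity exactly. The extension is not unique, as the free parameter $n$ shows, and it omits the helicity-flip GPDs. Its asymmetry, Eq.~\eqref{offasym}, contains no parameter beyond $a$ and can be tested, after evolution, on the lattice and at electron-ion colliders.

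\begin{thebibliography}{99}
\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Nucl. Phys. B {\bf 337}, 509 (1990).
\bibitem{DSSV} D.~de Florian, R.~Sassot, M.~Stratmann and W.~Vogelsang, Phys. Rev. Lett. {\bf 113}, 012001 (2014).
\bibitem{Nocera} E.~R.~Nocera, arXiv:2607.24613.
\bibitem{Yang} Y.-B.~Yang \emph{et al.}, Phys. Rev. Lett. {\bf 118}, 102001 (2017).
\bibitem{Zhao} D.-J.~Zhao \emph{et al.}, arXiv:2512.24315.
\bibitem{Review} S.~J.~Brodsky, G.~F.~de T\'eramond, H.~G.~Dosch and J.~Erlich, Phys. Rep. {\bf 584}, 1 (2015).
\bibitem{dT18} G.~F.~de T\'eramond \emph{et al.}, Phys. Rev. Lett. {\bf 120}, 182001 (2018).
\bibitem{Liu} T.~Liu \emph{et al.}, Phys. Rev. Lett. {\bf 124}, 082003 (2020).
\bibitem{dT21} G.~F.~de T\'eramond \emph{et al.}, arXiv:2107.01231.
\bibitem{Deng} J.~Deng and D.~Hou, arXiv:2603.04794.
\bibitem{GMC} B.~Gurjar, C.~Mondal and D.~Chakrabarti, arXiv:2209.14285.
\bibitem{LS} V.~E.~Lyubovitskij and I.~Schmidt, arXiv:2012.01334.
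\bibitem{HMZ} F.~Hechenberger, K.~A.~Mamo and I.~Zahed, arXiv:2508.00817.
\bibitem{Diehl} M.~Diehl, Phys. Rep. {\bf 388}, 41 (2003).
\bibitem{Pob1} P.~V.~Pobylitsa, arXiv:hep-ph/0204337.
\bibitem{MZ} K.~A.~Mamo and I.~Zahed, arXiv:2404.13245.
\bibitem{Rad} A.~V.~Radyushkin, Phys. Rev. D {\bf 59}, 014030 (1999).
\bibitem{Capelo} A.~Capelo-Astudillo \emph{et al.}, arXiv:2611.05635.
\bibitem{Spect} D.~Chakrabarti \emph{et al.}, arXiv:2402.16503.
\bibitem{BLFQ} BLFQ Collaboration, arXiv:2501.10119.
\bibitem{Pob2} P.~V.~Pobylitsa, Phys. Rev. D {\bf 67}, 034009 (2003).
\bibitem{Chouika} N.~Chouika, C.~Mezrag, H.~Moutarde and J.~Rodr\'iguez-Quintero, Eur. Phys. J. C {\bf 77}, 906 (2017).
\bibitem{Muller} D.~M\"uller, arXiv:1711.09932.
\bibitem{MH} D.~M\"uller and D.~S.~Hwang, arXiv:1407.1655.
\bibitem{BS} S.~J.~Brodsky and I.~Schmidt, Phys. Lett. B {\bf 234}, 144 (1990).
\bibitem{BBS} S.~J.~Brodsky, M.~Burkardt and I.~Schmidt, Nucl. Phys. B {\bf 441}, 197 (1995).
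\bibitem{COMPASS} C.~Adolph \emph{et al.} (COMPASS), Eur. Phys. J. C {\bf 77}, 209 (2017).
\bibitem{HERMES} A.~Airapetian \emph{et al.} (HERMES), JHEP {\bf 08}, 130 (2010).
\bibitem{JTH} X.~Ji, J.~Tang and P.~Hoodbhoy, Phys. Rev. Lett. {\bf 76}, 740 (1996).
\bibitem{TV} B.~C.~Tiburzi and G.~Verma, arXiv:1706.05849.
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. (De Gruyter, 2012), Theorems 6.2 and 7.3.
\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces} (Princeton, 1971), Chap.~III.
\end{thebibliography}

\end{document}
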